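\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\y{\boldsymbol{y}}
\def\G{\mathcal{G}}
\def\hyp{\mathcal{H}}
\def\T{\mathcal{T}}
\def\B{\mathsf{B}}
\def\KG{\operatorname{KG}}
\def\cd{\operatorname{cd}}
\def\coind{\operatorname{coind}}
\def\cl{\operatorname{cl}}
\def\eu{\operatorname{eu}}

\title{Hedetniemi's conjecture for Kneser hypergraphs of different ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hajiabolhassan and Meunier proved that usual Kneser hypergraphs of equal rank satisfy Zhu's hypergraph version of Hedetniemi's conjecture, and left the case of different ranks open. For coprime ranks the usual equivariant obstruction vanishes, a phenomenon recently used to disprove the weak Hedetniemi conjecture. We show that Kneser hypergraphs carry another obstruction. Consider two usual Kneser hypergraphs of ranks $r\leq s$, where $r$ is a prime power. We prove that the chromatic number of their categorical product tends to infinity with the chromatic numbers of the factors, uniformly in the sizes of the sets. If $r$ is prime and the factor of rank $s$ has a quadratically larger chromatic number, we obtain the exact value predicted by Zhu. Both results follow from a bound for general Kneser hypergraphs. The main tool is a parametrized Borsuk--Ulam theorem for Lipschitz functions on Hamming graphs, valid for cyclic groups of any order. Its proof uses Clifford algebras and $K$-theory.
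\end{abstract}

\maketitle

\section{Introduction}

\subsection{Categorical product and coloring}
All hypergraphs in this paper are finite and have no empty edge. A coloring of the vertices of a hypergraph $\G$ is {\em proper} if no edge is monochromatic, and $\chi(\G)$ is the least number of colors in a proper coloring. The {\em categorical product} $\G\times\G'$ has vertex set $V(\G)\times V(\G')$. Its edges are the sets whose two projections are edges of $\G$ and of $\G'$ respectively. A proper coloring of either factor lifts to the product. Zhu~\cite{Zh92} conjectured in 1992 that one cannot do better:
\begin{equation}\label{eq:zhu}
\chi(\G\times\G')=\min\{\chi(\G),\chi(\G')\}.
\end{equation}
For graphs, this is Hedetniemi's conjecture.

Shitov~\cite{Sh19} disproved Hedetniemi's conjecture, and hence Zhu's. Raanes~\cite{Ra26} then showed that the chromatic number of the product can stay bounded while those of both factors tend to infinity (see also~\cite{Ze26} for a correction). For a given family of hypergraphs, there are thus two questions. Does it satisfy~\eqref{eq:zhu}? Does it at least satisfy the {\em weak form} of~\eqref{eq:zhu}, namely that the left-hand side tends to infinity with the right-hand side?

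\subsection{Kneser hypergraphs}
The {\em Kneser hypergraph} $\KG^r(\hyp)$, of {\em rank} $r$, has the edges of $\hyp$ as vertices and the $r$-sets of pairwise disjoint edges of $\hyp$ as edges. When $\hyp$ consists of all $k$-subsets of $[n]$, with $n\geq rk$, we get the {\em usual} Kneser hypergraph $\KG^r(n,k)$. The {\em $r$-colorability defect} $\cd_r(\hyp)$ is the least number of vertices whose deletion leaves a set that can be split into $r$ parts, none of which contains an edge. Extending results of Lov\'asz~\cite{Lo78} and Dol'nikov~\cite{Do88}, K\v{r}\'i\v{z}~\cite{Kr92} proved that $\chi(\KG^r(\hyp))\geq\cd_r(\hyp)/(r-1)$. For the $k$-subsets of $[n]$ the defect is $n-r(k-1)$, and the theorem of Alon, Frankl, and Lov\'asz~\cite{AFL86} reads
\begin{equation}\label{eq:afl}
\chi(\KG^r(n,k))=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil.
\end{equation}

Hajiabolhassan and Meunier~\cite{HM16} extended K\v{r}\'i\v{z}'s bound to products of Kneser hypergraphs of equal rank. They deduced~\eqref{eq:zhu} for usual Kneser hypergraphs of equal rank and left the case of different ranks open. The later bounds of Abyazi Sani, Alishahi, and Taherkhani~\cite{AAT18} and of Daneshpajouh, Karasev, and Volovikov~\cite{DKV} also concern factors of equal rank.

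These proofs let one group of prime order act on all the factors. No such group is available when the ranks are coprime, for instance for $\KG^2(n,k)\times\KG^3(n',k')$. The natural group is then $Z_2\times Z_3$, where $Z_r$ denotes the group of $r$th roots of unity. The Borsuk--Ulam theorem fails completely for this group: every finite free $(Z_2\times Z_3)$-complex maps equivariantly to the unit sphere of $\R\oplus\C$, where $Z_2$ acts on $\R$ and $Z_3$ acts on $\C$, see~\cite{BG17,Ra26}. Maps of this kind are the source of the counterexamples of Raanes. To our knowledge, even the weak form of~\eqref{eq:zhu} was open for $\KG^2(n,k)\times\KG^3(n',k')$. For fixed $k$ and $k'$ it follows from Ramsey's theorem, so the difficulty is to get a bound that does not depend on them.

\subsection{Main results}
Our main result is such a bound.

\begin{theorem}\label{thm:main}
Let $2\leq r\leq s$ be integers such that $r/\gcd(r,s)=p^a$ with $p$ prime and $a\geq 0$. Let $\hyp_1,\hyp_2$ be hypergraphs and let $C$ be a positive integer. Assume that
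$$\cd_s(\hyp_2)>rs^2C^2\qquad\mbox{and}\qquad
\begin{cases}\cd_r(\hyp_1)>(r-1)(C-1)&\mbox{if $a\leq 1$,}\\ \cd_r(\hyp_1)\geq arC&\mbox{if $a\geq 2$.}\end{cases}$$
Then
$$\chi\left(\KG^r(\hyp_1)\times\KG^s(\hyp_2)\right)\geq C.$$
\end{theorem}

The condition on the ranks holds for all $s\geq r$ whenever $r$ is a prime power. For $a\leq 1$, and in particular when $r$ is prime, the condition on $\hyp_1$ is the one in K\v{r}\'i\v{z}'s theorem, and it is optimal by~\eqref{eq:afl}.

\begin{corollary}\label{cor:main}
Let $r$, $s$, and $a$ be as in Theorem~$\ref{thm:main}$. Let $\G=\KG^r(n,k)$ and $\G'=\KG^s(n',k')$, and let $M=\min\{\chi(\G),\chi(\G')\}$. The following holds for all $k$ and $k'$.
\begin{enumerate}
\item[(i)] We have $\chi(\G\times\G')\geq\left\lfloor\sqrt{(M-1)/(2rs)}\right\rfloor$.
\item[(ii)] If $a\leq 1$ and $\chi(\G')>2rs\,\chi(\G)^2$, then $\chi(\G\times\G')=M$.
\end{enumerate}
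\end{corollary}

Indeed, by~\eqref{eq:afl} the two defects are larger than $(r-1)(\chi(\G)-1)$ and $\frac s2(\chi(\G')-1)$ respectively. Theorem~\ref{thm:main} thus applies with $C$ equal to the bound in~(i), when that bound is positive, and with $C=\chi(\G)$ in~(ii).

This is a partial answer to the question of Hajiabolhassan and Meunier. It settles the weak form whenever the smaller rank is a prime power, the first pair of ranks not covered being $(6,7)$. For coprime ranks, we do not prove the equality~\eqref{eq:zhu} outside the range given in~(ii).

The proof uses the fact that the partitions of $V(\hyp_2)$ into $s$ parts form a Hamming graph on which the relevant test functions are Lipschitz. Lemma~\ref{lem:bu} below shows that, for such functions, this free $Z_s$-set behaves in $K$-theory as if it had a fixed point. Playing the spectral gap of a Dirac operator against a Lipschitz constant is a classical idea in geometry~\cite{Ll98,VW84}, and our operators are relatives of the signed adjacency matrix of Huang~\cite{Hu19}. Euler classes in $K$-theory are a standard source of Borsuk--Ulam theorems for cyclic $p$-groups, see~\cite{Cr22} and the references there. Balancing theorems for Lipschitz set functions, with a prime power number of parts, were obtained in~\cite{DF25,HMMS} and applied to Kneser-type colorings in~\cite{AJ26}.

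\section{Proof of the main result}\label{sec:main}

\subsection{Main steps of the proof}
Fix a number $t\geq 1$ of colors. For integers $1\leq r\leq s$ and $u,v\geq 0$, let $\mathcal{P}(r,s;u,v)$ be the following statement.
\begin{quote}
If $\cd_r(\hyp_1)>u$ and $\cd_s(\hyp_2)>v$, then every map $c:E(\hyp_1)\times E(\hyp_2)\to[t]$ is constant on some edge of $\KG^r(\hyp_1)\times\KG^s(\hyp_2)$.
\end{quote}
Here the edges of $\KG^1(\hyp)$ are the singletons. For a prime power $r=p^a$ with $a\geq 1$, we set
$$\kappa(r)=a\,p^{a-1}(p-1).$$
We have $r-1\leq\kappa(r)\leq a(r-1)\leq r^2/2$, and $\kappa(r)=r-1$ when $r$ is prime.

The theorem is a consequence of two lemmas, proved in Sections~\ref{subsec:reduction} and~\ref{subsec:coprime}. The first one adapts the reduction to prime ranks of~\cite{KR00,HM16}. The second one contains the new argument.

\begin{lemma}\label{lem:reduction}
For every integer $d\geq 1$, the statement $\mathcal{P}(r,s;u,v)$ implies the statement
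$$\mathcal{P}\big(dr,ds;\,d(u+t)-t,\,d(v+t)-t\big).$$
\end{lemma}

\begin{lemma}\label{lem:coprime}
Let $r\geq 2$ be a prime power and let $s>r$ be coprime to $r$. Then
$$\mathcal{P}\big(r,s;\,\kappa(r)(t+1)-r+1,\,rs^2(t+1)^2\big)$$
holds.
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
The case $C=1$ is trivial, so let $t=C-1\geq 1$. Write $d=\gcd(r,s)$, $r=dr'$, and $s=ds'$.

If $a=0$, then $r'=1$. The statement $\mathcal{P}(1,s';0,(s'-1)t)$ is obvious for $s'=1$. For $s'\geq 2$, it is K\v{r}\'i\v{z}'s theorem applied to $c(e,\cdot)$ for any one edge $e$ of $\hyp_1$. Lemma~\ref{lem:reduction} gives $\mathcal{P}(r,s;(r-1)t,(s-1)t)$, which is more than needed.

If $a\geq 1$, then Lemma~\ref{lem:coprime} applies to $r'$ and $s'$. Lemma~\ref{lem:reduction} gives $\mathcal{P}(r,s;u,v)$ with
$$u=d\big(\kappa(r')+1\big)C-r-t\qquad\mbox{and}\qquad v=dr's'^2C^2+(d-1)t\leq rs^2C^2.$$
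We have $u=(r-1)(C-1)$ if $a=1$. In all cases $u<arC$, because $\kappa(r')+1\leq ar'$. The product has therefore no proper coloring with $C-1$ colors.
\end{proof}

\subsection{Reduction to the case when the ranks are coprime}\label{subsec:reduction}
We use the theorem of Hajiabolhassan and Meunier in the following form. They state it as a bound on the chromatic number, but the only edges of the product that occur in their proof for a prime rank are those described here.

\begin{lemma}[\cite{HM16}]\label{lem:hm}
Let $q$ be a prime number and let $\T_1,\T_2$ be hypergraphs with $\cd_q(\T_1)>(q-1)t$ and $\cd_q(\T_2)>(q-1)t$. For every map $c':E(\T_1)\times E(\T_2)\to[t]$, there are pairwise disjoint edges $A_1,\ldots,A_q$ of $\T_1$ and pairwise disjoint edges $B_1,\ldots,B_q$ of $\T_2$ with $c'(A_1,B_1)=\cdots=c'(A_q,B_q)$.
\end{lemma}

\begin{proof}[Proof of Lemma~$\ref{lem:reduction}$]
By induction on the number of prime factors, we may assume that $d$ is prime. Let $\cd_{dr}(\hyp_1)>du+(d-1)t$ and $\cd_{ds}(\hyp_2)>dv+(d-1)t$, and let $c:E(\hyp_1)\times E(\hyp_2)\to[t]$. Write $\hyp[A]$ for the hypergraph on $A$ formed by the edges of $\hyp$ contained in $A$. Define $\T_1$ on $V(\hyp_1)$ and $\T_2$ on $V(\hyp_2)$ by
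$$E(\T_1)=\{A:\,\cd_r(\hyp_1[A])>u\}\qquad\mbox{and}\qquad E(\T_2)=\{B:\,\cd_s(\hyp_2[B])>v\}.$$
After deleting $\cd_d(\T_1)$ vertices, we can split $V(\hyp_1)$ into $d$ parts that are not edges of $\T_1$. After deleting at most $u$ more vertices in each of these parts, we can split it into $r$ sets containing no edge of $\hyp_1$. Hence $\cd_{dr}(\hyp_1)\leq\cd_d(\T_1)+du$, and so $\cd_d(\T_1)>(d-1)t$. Likewise, $\cd_d(\T_2)>(d-1)t$.

For $A\in E(\T_1)$ and $B\in E(\T_2)$, the statement $\mathcal{P}(r,s;u,v)$ provides a monochromatic edge of $\KG^r(\hyp_1[A])\times\KG^s(\hyp_2[B])$. Choose one and let $c'(A,B)$ be its color. Apply Lemma~\ref{lem:hm} to $c'$. The union of the edges chosen for $(A_1,B_1),\ldots,(A_d,B_d)$ is a monochromatic edge of $\KG^{dr}(\hyp_1)\times\KG^{ds}(\hyp_2)$.
\end{proof}

\subsection{A Borsuk--Ulam lemma for Hamming graphs}\label{subsec:bu}
We denote by $K(\cdot)$ the complex $K$-theory ring. We need two classical facts.
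\begin{enumerate}
\item[(K1)] Let $n\geq 3$ be odd. There are pairwise anticommuting Hermitian involutions $\gamma_1,\ldots,\gamma_n$ of the space $\Sigma=\C^{2^{(n-1)/2}}$. The $(+1)$-eigenspaces of the involutions $\sum_j\theta_j\gamma_j$, for $\theta\in S^{n-1}$, form a vector bundle $H$ over $S^{n-1}$, and $\beta=[H]-\operatorname{rank}H$ generates $\widetilde{K}(S^{n-1})$~\cite{ABS64}. By Bott periodicity~\cite{At67}, for every compact Hausdorff space $Q$, the $K(Q)$-module $K(Q\times S^{n-1})$ is free with basis $1,\beta$.
\item[(K2)] Let $Z_r$ act on $S^{2m+1}\subseteq\C^{m+1}$ by scalar multiplication. Then
$$K(S^{2m+1}/Z_r)=\Z[\sigma]\big/\big(\sigma^r-1,\,(1-\sigma)^{m+1}\big),$$
where $\sigma$ is the line bundle associated with the standard character of $Z_r$~\cite[Section~2.7]{At67}.
\end{enumerate}

Let $\omega$ be a generator of $Z_s$. If $Z_s$ acts linearly on the fibers of a vector bundle $E$ over $Q$, we set
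$$\langle E\rangle=\sum_{j=0}^{s-1}[E_j]\otimes\omega^j\in K(Q)\otimes\Z[\omega],$$
where $E_j$ is the subbundle on which $\omega$ acts as the scalar $\omega^j$. This class is additive for direct sums and multiplicative for tensor products.

Let $X$ be a finite free $Z_r$-CW complex. A finite-dimensional unitary representation $W$ of $Z_r\times Z_s$ defines the bundle $(X\times W)/Z_r$ over $X/Z_r$, on whose fibers $Z_s$ acts. We write $\langle W\rangle$ for its class. With $\Lambda^+W$ and $\Lambda^-W$ denoting the even and odd parts of the exterior algebra, the {\em Euler class} of $W$ is
$$\eu(W)=\langle\Lambda^+W\rangle-\langle\Lambda^-W\rangle\in K(X/Z_r)\otimes\Z[\omega].$$
It satisfies $\eu(W\oplus W')=\eu(W)\eu(W')$.

Finally, $Z_s$ acts on $Z_s^n$ by multiplying all entries, and thus $Z_r\times Z_s$ acts on $X\times Z_s^n$. A function $F:Z_s^n\to\Z$ is {\em $1$-Lipschitz} if $|F(\y)-F(\y')|\leq 1$ whenever $\y$ and $\y'$ differ in one entry.

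\begin{lemma}\label{lem:bu}
Let $F_1,\ldots,F_N:Z_s^n\to\Z$ be $1$-Lipschitz and let $w_1,\ldots,w_N:X\to W$ be continuous. Assume that the map
$$\Phi:X\times Z_s^n\longrightarrow W,\qquad\Phi(x,\y)=\sum_{k=1}^NF_k(\y)\,w_k(x),$$
is $(Z_r\times Z_s)$-equivariant and that $\eu(W)\neq 0$. Then there is a pair $(x,\y)$ with
$$\|\Phi(x,\y)\|\leq\frac12\sum_{k=1}^N\|w_k(x)\|.$$
\end{lemma}

Note that the bound does not depend on $n$, and that $r$ and $s$ are arbitrary.

\begin{proof}
Adding entries on which no $F_k$ depends, we may assume that $n$ is odd and at least $3$. Suppose for a contradiction that the inequality fails for all $(x,\y)$. In particular, $W\neq 0$.\\

\noindent{\bf First step: a family of involutions.} Let $L=\ell^2(Z_s^n)$, with the action of $Z_s$ given by $(h\xi)(\y)=\xi(h^{-1}\y)$. Let $P_j:L\to L$ be the operator that averages over the $j$th entry. For $\theta\in S^{n-1}$, define an operator on $L\otimes\Sigma$ by
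$$D(\theta)=\sum_{j=1}^n\big(\theta_jP_j+|\theta_j|(1-P_j)\big)\otimes\gamma_j.$$
It commutes with the action of $Z_s$.

The characters $\psi$ of $Z_s^n$ form an orthogonal basis of $L$. We have $P_j\psi=\psi$ if $\psi$ does not depend on the $j$th entry, and $P_j\psi=0$ otherwise. Let $\rho_\psi:S^{n-1}\to S^{n-1}$ be the map that replaces $\theta_j$ by $|\theta_j|$ for each $j$ with $P_j\psi=0$. Then $D(\theta)$ acts on $\psi\otimes\Sigma$ as $\sum_j\rho_\psi(\theta)_j\gamma_j$. Hence $D(\theta)$ is a Hermitian involution, and its $(+1)$-eigenspaces $E_\theta$ form the bundle
$$E=\bigoplus_\psi\psi\otimes\rho_\psi^*H$$
over $S^{n-1}$. The group $Z_s$ acts on each summand by scalars. For the trivial character, this action is trivial and $\rho_\psi$ is the identity. For any other character, $\rho_\psi$ is not surjective, hence null-homotopic, and $\rho_\psi^*H$ is a trivial bundle. Therefore
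\begin{equation}\label{eq:E}
\langle E\rangle=\lambda+\beta\qquad\mbox{for some $\lambda\in\Z[\omega]$.}
\end{equation}

\noindent{\bf Second step: a commutator estimate.} Let $F:Z_s^n\to\Z$ be $1$-Lipschitz, seen as a multiplication operator, and let $D=D(\theta)$. We claim that
\begin{equation}\label{eq:comm}
\|FD-DF\|\leq 1,
\end{equation}
which is a form of Bernstein's inequality. View $D$ as a block matrix indexed by $Z_s^n$. Its $(\y,\y')$-block vanishes unless $\y$ and $\y'$ differ in at most one entry. Thus $D=D_{-1}+D_0+D_1$, where $D_b$ consists of the blocks with $F(\y)-F(\y')=b$, and $FD-DF=D_1-D_{-1}$. Let $J$ be the unitary operator of multiplication by $(\sqrt{-1})^F$. Then
$$JDJ^{-1}-J^{-1}DJ=2\sqrt{-1}\,(D_1-D_{-1}).$$
Since $\|D\|=1$, the claim follows.\\

\noindent{\bf Third step: an isomorphism of bundles.} For $w\in W$, let $\cl(w):\Lambda^+W\to\Lambda^-W$ be the sum of the exterior multiplication by $w$ and of the contraction with $w$ (the adjoint of this multiplication on the exterior algebra). The map $\cl$ is $\R$-linear and equivariant, and $\cl(w)$ is $\|w\|$ times a unitary isomorphism. For $x\in X$, define
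$$U(x)=\sum_{k=1}^NF_k\otimes 1\otimes\cl(w_k(x)):\ L\otimes\Sigma\otimes\Lambda^+W\longrightarrow L\otimes\Sigma\otimes\Lambda^-W.$$
This operator is block diagonal, with blocks $1\otimes\cl(\Phi(x,\y))$. Its smallest singular value is thus $\min_{\y}\|\Phi(x,\y)\|$. Let $D(\theta)$ act on both spaces through the first two factors, and set
$$U'(x,\theta)=\frac12\big(U(x)+D(\theta)U(x)D(\theta)\big).$$
By~\eqref{eq:comm} and our assumption,
$$\|U(x)-U'(x,\theta)\|=\frac12\|U(x)D(\theta)-D(\theta)U(x)\|\leq\frac12\sum_{k=1}^N\|w_k(x)\|<\min_{\y}\|\Phi(x,\y)\|.$$
Hence $U'(x,\theta)$ is invertible. It commutes with $D(\theta)$, so it restricts to an isomorphism
$$E_\theta\otimes\Lambda^+W\longrightarrow E_\theta\otimes\Lambda^-W,$$
which depends continuously on $(x,\theta)$.

Let $(g,h)\in Z_r\times Z_s$ act on $L$ through $h$, trivially on $\Sigma$, and naturally on $\Lambda^\pm W$. The equivariance of $\Phi$ gives $(g,h)\circ U(x)=U(gx)\circ(g,h)$, and the same relation follows for $U'$. Dividing by $Z_r$, we get a $Z_s$-equivariant isomorphism of vector bundles over $(X/Z_r)\times S^{n-1}$. By~\eqref{eq:E}, it yields
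$$(\lambda+\beta)\,\eu(W)=0\qquad\mbox{in $K\big((X/Z_r)\times S^{n-1}\big)\otimes\Z[\omega]$.}$$
By~(K1), the coefficient of $\beta$ must vanish. So $\eu(W)=0$, a contradiction.
\end{proof}

\begin{remark}
The constant $\frac12$ is optimal. Take $X=Z_r$ and $s=2$, and let $Z_2$ act on $W=\C^n$ by sign and $Z_r$ act trivially, so that $\eu(W)=2^n$. If $A$ is a Hadamard matrix of even order $n$, the $n$ coordinates of $\Phi(x,\y)=\frac12A\y$ are integer-valued and $1$-Lipschitz, and $\|\Phi\|=n/2$ everywhere.
\end{remark}

\subsection{Proof of the main result when the ranks are coprime}\label{subsec:coprime}
Let $\G$ be an $r$-uniform hypergraph. Its {\em box complex} $\B(\G)$ is the simplicial complex on $Z_r\times V(\G)$ whose faces are the sets $S$ with the following property: whenever $(g,e_g)\in S$ for every $g\in Z_r$, the set $\{e_g:\,g\in Z_r\}$ is an edge of $\G$. The group $Z_r$ acts on the first coordinate. We identify simplicial complexes with their geometric realizations.

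The {\em coindex} of a $Z_r$-space is the supremum of the integers $b$ such that the $(b+1)$-fold join $Z_r^{*(b+1)}$ maps equivariantly to it. Recall that this join is $(b-1)$-connected, and that a free $Z_r$-complex of dimension $b$ maps equivariantly to every $(b-1)$-connected $Z_r$-space~\cite[Section~6.2]{Ma03}. The next lemma is a standard form of K\v{r}\'i\v{z}'s bound.

\begin{lemma}\label{lem:coind}
If $\cd_r(\hyp)\geq 1$, then $\coind\B(\KG^r(\hyp))\geq\cd_r(\hyp)-1$.
\end{lemma}

\begin{proof}
Let $b=\cd_r(\hyp)-1$ and let $\Delta$ be the simplex of probability vectors on $Z_r$. The $b$-skeleton $P$ of the polytope $\Delta^{V(\hyp)}$ is $(b-1)$-connected, so it suffices to map $P$ equivariantly to the box complex. For $z=(z_v)\in P$, $g\in Z_r$, and $e\in E(\hyp)$, set
$$\alpha_{g,e}(z)=\prod_{v\in e}\max\left\{0,\,z_v(g)-\tfrac12\right\}.$$
All but at most $b$ of the $z_v$'s are vertices of $\Delta$. By the definition of the defect, some $\alpha_{g,e}(z)$ is positive. If $\alpha_{g,e}(z)$ and $\alpha_{g',e'}(z)$ are positive and $g\neq g'$, then $e$ and $e'$ are disjoint. After normalization, the numbers $\alpha_{g,e}(z)$ are thus the barycentric coordinates of a point of $\B(\KG^r(\hyp))$, which depends continuously and equivariantly on $z$.
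\end{proof}

Lemma~\ref{lem:coprime} follows at once from Lemma~\ref{lem:coind} and from the next statement, applied to $\G=\KG^r(\hyp_1)$ and $\hyp=\hyp_2$.

\begin{lemma}\label{lem:box}
Let $r=p^a\geq 2$ be a prime power and let $s>r$ be coprime to $r$. Let $\G$ be an $r$-uniform hypergraph with $\coind\B(\G)\geq\kappa(r)(t+1)-r+1$. If $\G\times\KG^s(\hyp)$ has a proper coloring with $t$ colors, then $\cd_s(\hyp)\leq rs^2(t+1)^2$.
\end{lemma}

\begin{proof}
Let $c:V(\G)\times E(\hyp)\to[t]$ be a proper coloring. We write $\kappa=\kappa(r)$, identify $V(\hyp)$ with $[n]$, and call the vertices of $\G$ {\em rows}.\\

\noindent{\bf First step: the parameter space.} We need an even number $t'$ of colors. If $t$ is even, let $t'=t$ and $\B'=\B(\G)$. If $t$ is odd, let $t'=t+1$, add $r-1$ new rows $e$, and set $c(e,f)=t'$ for these rows and all $f\in E(\hyp)$. In this case, $\B'$ is the join of $\B(\G)$ with the $r-1$ discrete sets $Z_r\times\{e\}$, where $e$ is a new row. In both cases $\coind\B'\geq\kappa t'$. For $t$ even, this holds because $\kappa\geq r-1$. For $t$ odd, it holds because the join increases the coindex by at least $r-1$.

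Let $m=\kappa t'/2$. The sphere $S^{2m+1}$ has a standard free $Z_r$-CW structure with one orbit of cells in each dimension. Let $X$ be its $2m$-skeleton. There is an equivariant map $X\to\B'$. The pair formed by $\B'$ and its $2m$-skeleton is $2m$-connected. We can therefore deform this map equivariantly, one orbit of cells at a time, until it takes its values in that skeleton.

Let $\varphi_{g,e}(x)$ be the barycentric coordinates of the image of $x\in X$, and let $\varphi_e(x)=\sum_{g\in Z_r}\varphi_{g,e}(x)$. The functions $\varphi_e$ are $Z_r$-invariant and sum to $1$. At most $\kappa t'+1$ of them are nonzero at any given point.\\

\noindent{\bf Second step: the Lipschitz functions.} A vector $\y\in Z_s^n$ splits $[n]$ into the parts $B_h(\y)=\{j:\,y_j=h\}$, with $h\in Z_s$. For a row $e$ and a color $i\in[t']$, let $\delta_{e,i,h}(\y)$ be the least number of vertices to be deleted from $B_h(\y)$ so that what remains contains no edge $f$ of $\hyp$ with $c(e,f)=i$. Let
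$$\mu_{e,i}(\y)=\min_{h\in Z_s}\delta_{e,i,h}(\y).$$
Changing one entry of $\y$ changes each part by at most one vertex, so all these functions are $1$-Lipschitz. Moreover, $\delta_{e,i,\omega h}(\omega\y)=\delta_{e,i,h}(\y)$, and $\mu_{e,i}$ is $Z_s$-invariant. For a fixed row, performing the deletions for all $i$ and $h$ leaves $s$ parts without any edge. Hence
\begin{equation}\label{eq:defect}
\cd_s(\hyp)\leq\sum_{i\in[t']}\sum_{h\in Z_s}\delta_{e,i,h}(\y)\qquad\mbox{for every row $e$ and every $\y$.}
\end{equation}

For $i\in[t']$ and $g\in Z_r$, set
$$T_{i,g}(x,\y)=\sum_e\varphi_{g,e}(x)\,\mu_{e,i}(\y).$$
We claim that
\begin{equation}\label{eq:proper}
\min_{g\in Z_r}T_{i,g}(x,\y)=0\qquad\mbox{for all $i$, $x$, and $\y$.}
\end{equation}
Otherwise, some face of $\B'$ contains, for every $g\in Z_r$, a vertex $(g,e_g)$ with $\mu_{e_g,i}(\y)>0$. If $i>t$, all the rows $e_g$ are new. This is impossible, since a face contains at most $r-1$ vertices coming from new rows. If $i\leq t$, none of them is new, and they form an edge of $\G$. Choose a surjection $\nu:Z_s\to Z_r$. For each $h\in Z_s$, there is an edge $f_h\subseteq B_h(\y)$ with $c(e_{\nu(h)},f_h)=i$. The $f_h$'s are pairwise disjoint, so the pairs $(e_{\nu(h)},f_h)$ form a monochromatic edge of $\G\times\KG^s(\hyp)$. This contradiction proves~\eqref{eq:proper}.\\

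\noindent{\bf Third step: the Euler class.} For $q\in\{r,s\}$, let $R_q\subseteq\C^{Z_q}$ be the representation of $Z_q$ formed by the vectors whose coordinates sum to zero. It is the direct sum of the nontrivial characters of $Z_q$. Let $\ell$ be the number of pairs $(e,i)$ made of a row and a color, and set
$$W_1=R_r^{\oplus t'/2},\qquad W_2=R_s^{\oplus\ell},\qquad W=W_1\oplus W_2,$$
where $Z_s$ acts trivially on $W_1$ and $Z_r$ acts trivially on $W_2$. We have
$$\eu(W_1)=\prod_{j=1}^{r-1}(1-\sigma^j)^{t'/2}\qquad\mbox{and}\qquad\eu(W_2)=\prod_{j=1}^{s-1}(1-\omega^j)^{\ell}=s^\ell.$$

Let us check that $\eu(W)=s^\ell\eu(W_1)$ is nonzero. The map $K(X/Z_r)\to K(X/Z_r)\otimes\Z[\omega]$ is injective, because $1$ belongs to a $\Z$-basis of $\Z[\omega]$. The restriction $K(S^{2m+1}/Z_r)\to K(X/Z_r)$ is injective too, because collapsing $X/Z_r$ leaves a sphere of dimension $2m+1$ and $\widetilde{K}(S^{2m+1})=0$. We may thus compute in the ring given by~(K2).

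Let $\eta$ be a primitive $r$th root of unity. Sending $\sigma$ to $\eta$ maps this ring to $\Z[\eta]/(1-\eta)^{m+1}$, and maps our class to $s^\ell r^{t'/2}$. In $\Z[\eta]$, the ideal $(1-\eta)$ is prime and $(p)=(1-\eta)^{p^{a-1}(p-1)}$. Since $p$ does not divide $s$, the $(1-\eta)$-adic valuation of $s^\ell r^{t'/2}$ is exactly $\kappa t'/2=m$. Hence $\eu(W)\neq 0$.\\

\noindent{\bf Fourth step: conclusion.} Let $\pi_q:\C^{Z_q}\to R_q$ be the orthogonal projection. Write $T_i=(T_{i,g})_{g\in Z_r}$ and $\delta_{e,i}=(\delta_{e,i,h})_{h\in Z_s}$. Define $\Phi=(\Phi_1,\Phi_2):X\times Z_s^n\to W_1\oplus W_2$ by
$$\Phi_1=\Big(\pi_r(T_{2j-1})+\sqrt{-1}\,\pi_r(T_{2j})\Big)_{j\in[t'/2]}\qquad\mbox{and}\qquad\Phi_2=\Big(\varphi_e\,\pi_s(\delta_{e,i})\Big)_{e,i}.$$
This map is equivariant. Since the vectors $T_i$ are real, $\|\Phi_1\|^2=\sum_i\|\pi_r(T_i)\|^2$.

The map $\Phi$ has the form required in Lemma~\ref{lem:bu}, the functions $F_k$ being the $\mu_{e,i}$'s and the $\delta_{e,i,h}$'s. There are $(s+1)t'$ such functions for each row $e$, and each of them is multiplied by a vector of norm at most $\varphi_e(x)$. The lemma therefore provides a point $(x,\y)$ at which
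\begin{equation}\label{eq:small}
\|\Phi\|\leq\frac{(s+1)t'}{2}.
\end{equation}
All quantities below are evaluated at this point.

If a real vector $z\in\R^{Z_q}$ has a zero coordinate, then the corresponding coordinate of $\pi_q(z)$ is minus the mean of $z$. The sum of the coordinates of $z$ is thus at most $q\|\pi_q(z)\|$. This applies to $T_i$ by~\eqref{eq:proper}. It also applies to $(\delta_{e,i,h}-\mu_{e,i})_{h\in Z_s}$, whose projection is $\pi_s(\delta_{e,i})$. We now average~\eqref{eq:defect} with the weights $\varphi_e$, at most $\kappa t'+1$ of which are nonzero, and use the Cauchy--Schwarz inequality twice:
\begin{align*}
\cd_s(\hyp)&\leq s\sum_{i}\sum_{g}T_{i,g}+\sum_{e,i}\varphi_e\sum_h(\delta_{e,i,h}-\mu_{e,i})\\
&\leq sr\sum_i\|\pi_r(T_i)\|+s\sum_{e,i}\|\varphi_e\,\pi_s(\delta_{e,i})\|\\
&\leq sr\sqrt{t'}\,\|\Phi_1\|+s\sqrt{(\kappa t'+1)t'}\,\|\Phi_2\|\\
&\leq s\sqrt{t'(r^2+\kappa t'+1)}\;\|\Phi\|.
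\end{align*}
We have $r^2+\kappa t'+1\leq 2r^2t'$, because $\kappa\leq r^2/2$. We also have $s+1\leq\sqrt2\,s$, because $s\geq 3$. With~\eqref{eq:small}, we get $\cd_s(\hyp)\leq rs^2t'^2\leq rs^2(t+1)^2$.
\end{proof}

\section{Extensions via the box complex}

\subsection{Main theorem involving the coindex}
In Lemma~\ref{lem:box}, the factor of smaller rank does not have to be a Kneser hypergraph. Taking $r$ prime and $t=C-1$ in that lemma gives the following theorem.

\begin{theorem}\label{thm:box}
Let $p$ be a prime number, let $s>p$ be an integer not divisible by $p$, and let $C\geq 2$ be an integer. Let $\G$ be a $p$-uniform hypergraph and let $\hyp$ be a hypergraph. If $\coind\B(\G)\geq(p-1)(C-1)$ and $\cd_s(\hyp)>ps^2C^2$, then
$$\chi\left(\G\times\KG^s(\hyp)\right)\geq C.$$
\end{theorem}

\subsection{An application to graphs}
For a graph $G$, the complex $\B(G)$ is the box complex usually denoted $B_0(G)$, and $\chi(G)\geq\coind B_0(G)+1$. Equality holds for Kneser graphs, for Schrijver graphs, and for the graphs obtained from them by iterated generalized Mycielski constructions~\cite{ST06}. By~\cite{AH18}, it also holds for every graph whose chromatic number equals its altermatic number. This includes the families for which Hajiabolhassan and Meunier verified Hedetniemi's conjecture. Theorem~\ref{thm:box} with $p=2$ and $C=\chi(G)$ gives the following result for all these graphs.

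\begin{corollary}
Let $G$ be a graph with $\chi(G)=\coind B_0(G)+1\geq 2$, and let $s\geq 3$ be odd. If $n-s(k-1)>2s^2\chi(G)^2$, then
$$\chi\left(G\times\KG^s(n,k)\right)=\chi(G),$$
and so the pair $G$, $\KG^s(n,k)$ satisfies~\eqref{eq:zhu}.
\end{corollary}

The required excess of $n$ over $sk$ depends neither on $k$ nor on the number of vertices of $G$.

\end{document}
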